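\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\be}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
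\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hD}{\widehat{\D}}
\newcommand{\hB}{\widehat{\B}}
\newcommand{\hE}{\widehat{\E}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{When is the small quantum group a quantum double?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple complex Lie algebra and $q$ a root of unity of odd order $\ell$, subject to the usual coprimality conditions. We prove that $\uu_q(\g)$ is isomorphic to the quantum double of a quasi-Hopf algebra, merely as an associative algebra, if and only if $\ell$ satisfies an explicit quadratic residue condition. In that case it is twist equivalent to a double. The main step is to show that every factorizable quasi-Hopf structure on the algebra $\uu_q(\g)$ is standard, up to twisting and Galois conjugation of $q$.
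\end{abstract}

\maketitle

\section{Introduction}

Etingof and Gelaki \cite{EG} discovered that Lusztig's small quantum group $\uu_q(\g)$ can be a quantum double on its own, with no extra Cartan factor. Assume that the order $\ell$ of $q$ is odd, prime to the determinant of the Cartan matrix, and prime to $3$ if $\g=G_2$. They proved that if $\ell$ is a square, then $\uu_q(\g)$ is twist equivalent to the double of a quasi-Hopf algebra $A_q(\g)$. For other $\ell$ they point out one obstruction: the dimension $\ell^{\dim\g}$ has to be a square. This obstruction is empty when the rank $r$ of $\g$ is even.

We decide for all such $\ell$ whether $\uu_q(\g)$ is a double, even if one asks only for an isomorphism of \emph{associative algebras}. For even $r$ let $\delta=(-1)^{r/2}\det(\alpha_i,\alpha_j)$. Our main result, Theorem \ref{main}, says that such an isomorphism exists exactly when $\ell$ is a square, or $r$ is even and $\delta$ is a square modulo each prime that occurs in $\ell$ with odd exponent. In all these cases there is also a twist equivalence. Thus $\uu_q(E_8)$ and $\uu_q(F_4)$ are always doubles, while for $\ell=5$ the algebra $\uu_q(\mathfrak{sl}_3)$, of dimension $625^2$, is not isomorphic to any double. We also settle the same question for doubles of Hopf algebras. For $\ell>7$ we show that every quasi-Hopf algebra whose double is isomorphic to the algebra $\uu_q(\g)$ belongs, up to twisting, to an explicit finite list.

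Earlier work takes the tensor product and the braiding as given. The double of $A_q(\g)$ without the coprimality conditions is computed in \cite{LVZ}. Related de-equivariantizations appear in \cite{AGP,GLO}, and the existence half of our theorem is the argument of \cite{EG} applied to an arbitrary Lagrangian subgroup. The criterion for \emph{twist equivalence} to a double can also be deduced from \cite[Theorem 4.1]{EG} and the recent theorem that a Witt trivial category is a Drinfeld center (\cite[Proposition 5.17]{OU}, \cite[Proposition 5.10]{DS}); see \cite{YWZ} for related results in rank one. These methods do not apply to an isomorphism of algebras, which has no evident reason to preserve the Witt class.

What is new here is that the algebra remembers everything else: a factorizable quasi-Hopf algebra which is isomorphic to $\uu_q(\g)$ as an algebra is twist equivalent to some $\uu_{q'}(\g)$ (Theorem \ref{rigid}). To prove this, we use the cohomology of the algebra to show that the group $G$ with Lie algebra $\g$ acts on the unknown braided category. The idea of controlling autoequivalences by their action on cohomology comes from \cite{DEN}. A maximal torus of $G$ then gives a theory of highest weights, and the Weyl group and the Steinberg module determine the Cartan part.

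Section 2 collects general facts about commutative algebras and autoequivalences. In Section 3 we define the quasi-Hopf algebras $A_{q,L}$. The main results are stated in Section 4, and the two longer proofs occupy Sections 5 and 6.

\section{Commutative algebras and autoequivalences}

We work over $\CC$ and use \cite{EGNO} for the basic theory of finite tensor categories. For such a category write $H^n(\C)=\Ext^n_\C(\be,\be)$. Recall that $H^1(\C)=0$, that projective objects are injective, and that $\C$ is semisimple if $\be$ has finite projective dimension. A braided category $\D$ is \emph{nondegenerate} if $\Z(\D)=\D\bt\D^{\rm rev}$. A quasitriangular quasi-Hopf algebra $U$ is \emph{factorizable} if $\Rep U$ is nondegenerate. Doubles are factorizable.

\subsection{Commutative algebras}

\begin{theorem}\label{known}
(i) \cite[Theorem 7.1]{CSZ} For an algebra in a finite tensor category, the following are equivalent: it is exact; it has no nonzero nilpotent ideals; it is a product of simple algebras.

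(ii) \cite[Section 5]{SY} Let $A$ be a simple commutative algebra in a nondegenerate category $\D$. Then the category $\D_A$ of $A$-modules is a finite tensor category, its subcategory $\D_A^{\rm loc}$ of local modules is nondegenerate, and
$$
\FP\D_A=\frac{\FP\D}{\FP A},\qquad \FP\D_A^{\rm loc}=\frac{\FP\D}{(\FP A)^2}.
$$
The free module functor and the inclusion of local modules give an equivalence $\Z(\D_A)=\D\bt(\D_A^{\rm loc})^{\rm rev}$.
\end{theorem}

Such an $A$ is \emph{Lagrangian} if $(\FP A)^2=\FP\D$. Then $\Z(\D_A)=\D$. Conversely, if $\D=\Z(\C)$, then $\C=\D_A$ for the Lagrangian algebra $A$ obtained by applying to $\be$ the right adjoint of the forgetful functor. We often use the adjunction $\Ext^*_{\D_A}(A\ot V,M)=\Ext^*_\D(V,M)$.

\subsection{Infinitesimal autoequivalences}
Let $\mathfrak a(\C)$ be the space of isomorphism classes of first order deformations of the tensor functor ${\rm Id}_\C$. Such a deformation is an extension of functors $0\to{\rm Id}\to E\to{\rm Id}\to0$, with an associative identification of $E(V\ot V')$ with the Baer sum of $E(V)\ot V'$ and $V\ot E(V')$.

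\begin{lemma}\label{tangent}
We have $\mathfrak a(\C)=\Ker\bigl(H^2(\Z(\C))\to H^2(\C)\bigr)$, compatibly with tensor autoequivalences of $\C$.
\end{lemma}

\begin{proof}
Let $(P_\bullet,d)$ be a projective resolution of $\be$ in $\Z(\C)$; it is also one in $\C$. Let $K^{i,j}$ be the space of natural maps
$$
P_j\ot V_1\ot\dots\ot V_i\to V_1\ot\dots\ot V_i,\qquad V_k\in\C .
$$
This is a bicomplex under $d$ and the Davydov--Yetter differential $\partial$. By \cite{GHS}, Davydov--Yetter cohomology with coefficients is the comonad cohomology of the adjunction between $\Z(\C)$ and $\C$. Since $P_j$ is projective, the cohomology of $K^{\bullet,j}$ is therefore $\Hom_{\Z(\C)}(P_j,\be)$ in degree $0$. So $K$ computes $H^*(\Z(\C))$, and its quotient $K^{0,\bullet}$ computes $H^*(\C)$. As $H^1(\C)=0$, the kernel in question is $H^2(K^{\ge1,\bullet})$.

Given $E$, lift the augmentation to a natural map $s_V:P_0\ot V\to E(V)$. This is possible because $P_0\ot-$ is exact with projective values, and hence is given by a projective bimodule. Put $a=sd\in K^{1,1}$. The lifts $s_V,s_{V'}$ and the half-braiding of $P_0$ define a lift to the Baer sum. Let $b\in K^{2,0}$ be its difference with $s_{V\ot V'}$. Then $ad=0$ and $bd=\partial a$, and associativity says that $\partial b=0$. Changing $s$ by $c\in K^{1,0}$ changes $(a,b)$ by $(cd,\partial c)$. Conversely, given a cocycle $(a,b)$, pushout along $a$ defines $E$, and $b$ defines its tensor structure. These constructions are mutually inverse.
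\end{proof}

Let $U$ be factorizable and $\D=\Rep U$. A twisted automorphism of $U$ is an algebra automorphism together with a twist making it a tensor autoequivalence of $\D$. These form an affine algebraic group (cf.\ \cite[Section 3.1]{DEN}). Let $\widetilde G_U$ be its identity component, and $G_U$ the quotient of $\widetilde G_U$ by the inner twisted automorphisms. Then $\Lie G_U=\mathfrak a(\D)$.

\begin{lemma}\label{lie}
(i) The group $\widetilde G_U$ preserves the braiding, and $\Lie G_U\cong H^2(\D)$ as a $G_U$-module.

(ii) Let $S\in\D$ be a Lagrangian algebra and $\Sigma\subset G_U$ the stabilizer of its isomorphism class. Let $\Gamma$ be the group of pairs consisting of $\gamma\in\widetilde G_U$ and an isomorphism $\gamma(S)\cong S$. Then $\Lie\Sigma$ is a subquotient of the $\Gamma$-module $\Ker(H^2(\D)\to H^2(\D_S))$.
\end{lemma}

\begin{proof}
(i) Being connected, $\widetilde G_U$ fixes the classes of the simple objects of $\Z(\D)=\D\bt\D^{\rm rev}$. The subcategory $\D\bt\be$ is closed under extensions since $H^1(\D)=0$. So it is preserved, and hence so is the braiding. Now apply Lemma \ref{tangent}, where the map is the sum $H^2(\D)\oplus H^2(\D)\to H^2(\D)$.

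(ii) The action of $\Gamma$ on $\D_S$ gives an equivariant map $\Lie\Gamma\to\mathfrak a(\D_S)$. By Lemma \ref{tangent} it suffices to see that its kernel maps to zero in $\Lie\Sigma$. A trivialization of the deformation of ${\rm Id}_{\D_S}$ is natural and monoidal, so on free modules it commutes with the half-braidings. Since $\D=\Z(\D_S)$, it trivializes the deformation of ${\rm Id}_\D$.
\end{proof}

\subsection{Fixed algebras}
Let $\X_d$ be the scheme of simple commutative algebras in $\Rep U$ with underlying space $\CC^d$. It is open in the affine scheme of all commutative algebras with this underlying space, and $GL_d\times\widetilde G_U$ acts on it. Let $O=\CC[[t]]$ and $K=\CC((t))$. The next lemma is a variant of the classical reduced fiber theorem.

\begin{lemma}\label{reduction}
After adjoining a root of $t$, every $K$-point of $\X_d$ becomes $GL_d(K)$-conjugate to an $O$-point.
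\end{lemma}

\begin{proof}
Let $A$ be the algebra over $K$. The product of $U$-stable $O$-lattices in $A$ is associative and commutative. Call such a lattice an order if it is a unital subalgebra. Orders exist, and the product of two orders is an order containing both. Let $A^\circ$ be their union. The largest $K$-subspace of $A^\circ$ is an ideal of $A$ not containing $t^{-1}$, so it is zero. Since $O$ is complete, $A^\circ$ is finitely generated, and is the largest order.

Every order $A'$ has a unique maximal ideal, which is nilpotent modulo $t$. Otherwise Theorem \ref{known}(i) would give proper ideals $I,J\ni t$ with $I+J=A'$ and $IJ\subset tA'$. Then $A'=\varprojlim A'/I^n\times\varprojlim A'/J^n$, contradicting the simplicity of $A$.

Let $\mathfrak m$ be the maximal ideal of $A^\circ$. Take the least $k$ with $\mathfrak m^k\subset tA^\circ$, and put $M=t^{-1}\mathfrak m^{k-1}\not\subset A^\circ$. If the ideal $M\mathfrak m$ were proper, we would have $M^n\mathfrak m\subset\mathfrak m$ for all $n$, and $\sum_{n\ge0}M^n$ would be an order. This is impossible, so $\mathfrak m^k=tA^\circ$.

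Over $O[t^{1/k}]$ consider the order $\bigoplus_{j=0}^{k-1}t^{-j/k}\mathfrak m^j$. Its special fiber $\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$ is strongly $\ZZ/k\ZZ$-graded, with simple part of degree zero. The unique maximal ideal of this fiber is graded, hence zero.
\end{proof}

\begin{lemma}\label{fixed}
Let $B\subset G_U$ be a closed connected solvable subgroup. The closure of any orbit in $\X_d$ contains an algebra whose isomorphism class is fixed by $B$.
\end{lemma}

\begin{proof}
Let $\widetilde B\subset\widetilde G_U$ be the preimage of $B$. Choose a closed orbit of $GL_d\times\widetilde B$ in the given closure. It maps onto $B/\Sigma$, where $\Sigma$ is the stabilizer of an isomorphism class. A $K$-point of $B/\Sigma$ lifts to this orbit after adjoining a root of $t$. By Lemma \ref{reduction} and the closedness of the orbit, it extends to an $O$-point. So $B/\Sigma$ is complete, and therefore is a point.
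\end{proof}

\section{The quasi-Hopf algebras $A_{q,L}$}

Let $\g$ be simple of rank $r$, with $N$ positive roots, Weyl group $W$ and root lattice $Q$. Short roots have squared length $2$. From now on $q$ has odd order $\ell>1$, prime to the determinant of the Cartan matrix, and prime to $3$ if $\g=G_2$. Then the form $(\,,)$ on $\Lambda=Q/\ell Q$ is nondegenerate.

Recall \cite{Lu} that $\uu=\uu_q(\g)$ has generators $e_i,f_i,K_i$ and dimension $\ell^{r+2N}$. It has $\ell^r$ simple modules. Exactly one of them is one-dimensional, and exactly one is projective, namely the Steinberg module ${\rm St}$ of dimension $\ell^N$. The Hopf subalgebra $\uu_q(\b)$ generated by the $e_i,K_i$ is self-dual, and
\begin{equation}\label{borel}
\Z(\Rep\uu_q(\b))=\Rep\uu_q(\g)\bt\Vect_\Lambda .
\end{equation}
Here $\Vect_\Lambda$ is spanned by the characters of $\uu_q(\b)$ and has braiding $q^{\pm(\lambda,\mu)}$, the sign depending on conventions. See \cite[Theorem 4.1]{EG}, whose proof does not use that $\ell$ is a square.

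Let $L\subset\Lambda$ be \emph{Lagrangian}, i.e.\ $L=L^\perp$. Then $\Vect_L$ is a Tannakian subcategory of \eqref{borel}. The de-equivariantization of $\Rep\uu_q(\b)$ by $\Vect_L$ has only invertible simple objects. So it is the representation category of a basic quasi-Hopf algebra $A_{q,L}$, of dimension $\ell^{(\dim\g)/2}$. For $\ell=n^2$ and $L=n\Lambda$ this is $A_q(\g)$, by \cite[Theorem 4.2]{EG}.

\begin{lemma}\label{exist}
The double of $A_{q,L}$ is twist equivalent to $\uu_q(\g)$ as a quasitriangular quasi-Hopf algebra. Moreover, $A_{q,L}$ is twist equivalent to a Hopf algebra if and only if $L$ is a direct summand of $\Lambda$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.3]{EG}, $\Z(\Rep A_{q,L})$ is the de-equivariantization of the centralizer $\Rep\uu\bt\Vect_L$ of $\Vect_L$. This is $\Rep\uu$.

Let $\mathcal P$ be the de-equivariantization of $\Vect_\Lambda$. The inclusion of the Cartan part of $\uu_q(\b)$ and the projection onto it give tensor functors in both directions between $\Rep A_{q,L}$ and $\mathcal P$. If $L$ has a complement $L'$, then $\mathcal P=\Vect_{L'}$ has a fiber functor. Conversely, if $\mathcal P$ has a fiber functor, then $\mathcal P=\Vect_{\Lambda/L}$. So the group $\Lambda$ of simple objects of $\Z(\mathcal P)$ is a split extension of $\Lambda/L$ by $L$.
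\end{proof}

Call a prime $p\mid\ell$ \emph{split} if $r$ is even and $\delta=(-1)^{r/2}\det(\alpha_i,\alpha_j)$ is a square modulo $p$. Up to squares, $\delta$ is as follows:
$$
\begin{array}{c|c|c|c|c}
\g&A_r&B_r,\ C_r,\ D_r&E_6,\ G_2&E_8,\ F_4\\ \hline
\delta&(-1)^{r/2}(r+1)&(-1)^{r/2}&-3&1
\end{array}
$$

\begin{lemma}\label{arith}
The group $\Lambda$ has a Lagrangian subgroup if and only if every prime with odd exponent in $\ell$ is split. It has a Lagrangian direct summand if and only if every prime divisor of $\ell$ is split.
\end{lemma}

\begin{proof}
We may assume that $\ell=p^k$. Note that $p$ is split if and only if $Q/pQ$ has a Lagrangian subspace. For even $k$, the subgroup $p^{k/2}\Lambda$ is Lagrangian. For odd $k$, the subgroup $I=p^{(k+1)/2}\Lambda$ is isotropic and $I^\perp/I\cong Q/pQ$. Lagrangian subgroups of $I^\perp/I$ lift to $\Lambda$, and if $L$ is Lagrangian then so is the image of $L\cap I^\perp$ in $I^\perp/I$. This proves the first claim. A Lagrangian direct summand reduces to a Lagrangian subspace modulo $p$, and the converse follows from Hensel's lemma.
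\end{proof}

\section{Main results}

Our first result says that the multiplication of $\uu_q(\g)$ determines the rest of its structure.

\begin{theorem}\label{rigid}
Let $U$ be a factorizable quasi-Hopf algebra which is isomorphic to $\uu_q(\g)$ as an associative algebra. Then $U$ is twist equivalent, as a quasitriangular quasi-Hopf algebra, to $\uu_{q'}(\g)$ for some $q'$ of order $\ell$.
\end{theorem}

This is proved in Section 5. The following complement is proved in Section 6.

\begin{theorem}\label{roots}
Let $\C$ be a finite tensor category such that $\Z(\C)\cong\Rep\uu_q(\g)$ as braided categories. Then $\Lambda$ has a Lagrangian subgroup. If $\ell>7$, then $\C\cong\Rep A_{q,L}$ for some Lagrangian $L$.
\end{theorem}

Together they give the main theorem.

\begin{theorem}\label{main}
(i) The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\uu_q(\g)$ is twist equivalent, as a quasitriangular quasi-Hopf algebra, to the double of a quasi-Hopf algebra;
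\item[(b)] $\uu_q(\g)$ is isomorphic, as an associative algebra, to the double of a quasi-Hopf algebra;
\item[(c)] every prime with odd exponent in $\ell$ is split.
\end{enumerate}

(ii) The same holds for doubles of Hopf algebras, with (c) replaced by the condition that every prime divisor of $\ell$ is split.

(iii) Let $\ell>7$, and let $H$ be a quasi-Hopf algebra with $D(H)\cong\uu_q(\g)$ as associative algebras. Then $H$ is twist equivalent to $A_{q',L}$ for some $q'$ of order $\ell$ and some Lagrangian $L$.
\end{theorem}

\begin{proof}
In (i) and (ii), (c) implies (a) by Lemmas \ref{exist} and \ref{arith}, and (a) clearly implies (b). Suppose that $D(H)\cong\uu_q(\g)$ as algebras. By Theorem \ref{rigid}, $\Z(\Rep H)\cong\Rep\uu_{q'}(\g)$. So Theorem \ref{roots} and Lemma \ref{arith} give (i)(c) and (iii). Now let $H$ be a Hopf algebra. If $\ell>7$, then (iii) and Lemma \ref{exist} give a Lagrangian direct summand, and Lemma \ref{arith} applies. If $\ell\le7$, then $\ell$ is prime and the two versions of (c) coincide.
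\end{proof}

\begin{remark}
Every square $\ell$ is covered by (iii). For $\ell=3,5,7$ parts (i) and (ii) hold, but we do not determine all possible $H$.
\end{remark}

\section{Proof of Theorem \ref{rigid}}

Identify $U$ with $\uu$ as an algebra, and let $\D=\Rep U$. Since $\uu$ has only one character, the counits agree. Hence $H^*(\D)=H^*(\uu)$ as algebras.

\subsection{Cohomology}
Let $G$ be the simply connected group of $\g$. It acts on the algebra $H^*(\uu)$, and the subspace of weight $\nu$ is the part of degree $\ell\nu$ for the $Q$-grading \cite{GK}. For $\ell$ greater than the Coxeter number, $H^*(\uu)$ is computed in \cite{GK}. We need less, but for all $\ell$.

\begin{lemma}\label{coh}
(i) We have $H^2(\uu)\cong\g$. For every finite dimensional module $M$, the space $\Ext^*_\uu(\CC,M)$ is finitely generated over the symmetric algebra of the sum of the root subspaces of $H^2(\uu)$.

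(ii) The root subspace of degree $-\ell\alpha_i$ restricts nontrivially to $\CC[e_i]/(e_i^\ell)$.

(iii) A connected algebraic group acting on the graded algebra $H^*(\uu)$ acts on $H^2(\uu)$ through $\CC^\times\cdot\Ad G$.
\end{lemma}

\begin{proof}
Suppose an algebra of finite global dimension is finite and flat over a central polynomial subalgebra. By \cite{NP}, the Ext groups of its fiber at the origin are finitely generated over the classes of degree $2$ dual to the polynomial generators. This applies to the De Concini--Kac algebra with $K_i^\ell=1$ and its central elements $e_\alpha^\ell,f_\alpha^\ell$. Indeed, its associated graded algebra for the PBW filtration \cite{DK} is the smash product of a skew polynomial ring and a finite group. So $\Ext^*_\uu(\CC,M)$ is finitely generated over classes in $H^2(\uu)$ of degrees $\pm\ell\alpha$. Take $M$ coinduced from the trivial module of $\CC[e_i]/(e_i^\ell)$. The even cohomology of this subalgebra is polynomial on a class of degree $-\ell\alpha_i$, so this class comes from $H^2(\uu)$.

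Over the group algebra of the $K_i$, the algebra $\uu$ is generated by the root vectors, subject to three kinds of relations. These are the Levendorskii--Soibelman relations, of degrees $\pm(\alpha+\beta)$ for distinct positive roots $\alpha,\beta$; the relations $e_\alpha^\ell=f_\alpha^\ell=0$; and the formulas for $[e_i,f_j]$. Only relations with degree in $\ell Q$ contribute to $H^2(\uu)$, and $\alpha+\beta$ is too short to lie in $\ell Q$. So the weights of $H^2(\uu)$ are roots, with multiplicity at most $1$, and $0$, with multiplicity at most $r$. All $-\alpha_i$ occur, so $H^2(\uu)\cong\g$. This proves (i) and (ii).

Let $\mathcal V\subset\g^*=\g$ be the spectrum of the subalgebra generated by $H^2(\uu)$. It is a closed $G$-stable cone. By (i) it meets the Cartan subalgebra only in $0$, so it consists of nilpotent elements. By (ii) it contains root vectors of all lengths. Let $G_1$ be the identity component of its stabilizer in $GL(\g)$.

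The $G_1$-orbit of a long root vector is smooth and is a finite union of coadjoint orbits. Its Poisson structure degenerates exactly off the dense $G$-orbit, that is, in codimension at least $2$. But the degeneracy locus is the zero set of a Pfaffian, so it is empty. Hence $G_1$ preserves the minimal nilpotent orbit, and $G_1/\CC^\times$ acts faithfully on its projectivization. By \cite{De}, the connected automorphism group of this flag variety is $\Ad G$, except for $\g=\mathfrak{sp}_{2r}=S^2\CC^{2r}$, $r\ge2$, where it is $PGL_{2r}$. In that case $\g$ is maximal in $\mathfrak{sl}_{2r}$. Also $GL_{2r}$ does not preserve $\mathcal V$, since it moves a short root vector to a nonzero semisimple element. This proves (iii).
\end{proof}

\subsection{The action of $G$}

\begin{lemma}\label{group}
We have $\Lie G_U\cong\g$, and the image of $G_U$ in $GL(H^2(\D))$ is $\Ad G$.
\end{lemma}

\begin{proof}
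By Lemmas \ref{lie}(i) and \ref{coh}(iii), $\Lie G_U$ is the space $\g$ with a bracket
$$
[x,y]'=[\varphi(x),y]+\psi(x)y,
$$
where $\varphi$ and $\psi$ are linear. Pairing $[x,x]'=0$ with $x$ under the Killing form gives $\psi=0$. So $[\varphi(x),x]=0$, and $\varphi$ preserves every Cartan subalgebra $\h$. For $h\in\h$ and a root vector $x_\alpha$, polarization gives $[\varphi(h),x_\alpha]=[h,\varphi(x_\alpha)]$. Hence every root is an eigenvector of $(\varphi|_\h)^*$, and $\varphi|_\h$ is a scalar. Thus all semisimple elements are eigenvectors of $\varphi$, so $\varphi$ is a scalar. It remains to exclude $\varphi=0$.

Suppose $G_U$ is abelian, and write $\Z(\D)=\D\bt\D^{\rm rev}=\Rep U_2$. The map $G_U\times G_U\to G_{U_2}$ is injective on Lie algebras, and both groups have dimension $2\dim\g$. So $G_{U_2}$ is abelian. By Lemma \ref{fixed} it fixes a Lagrangian algebra $S$. Put $\C=\Z(\D)_S$. By Lemma \ref{lie}(ii), the map $H^2(\Z(\D))\to H^2(\C)$ is zero. By Lemma \ref{coh}(i) and the K\"unneth formula, $\Ext^*_\C(\be,M)$ is finitely generated over the symmetric algebra of $H^2(\Z(\D))$. So it is finite dimensional for all $M\in\C$. Hence $\C$ is semisimple, and so is $\Z(\C)=\Z(\D)$, a contradiction.
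\end{proof}

By Levi's theorem $\g$ lifts to $\Lie\widetilde G_U$. We obtain a homomorphism $G\to\widetilde G_U$, that is, a braided action of $G$ on $\D$, inducing the adjoint action on $H^2(\D)=\g$. For the rest of this section $G$ acts in this way. Since $G$ is simply connected, every simple object of $\D$ lifts to the equivariantization $\D^G$.

\subsection{Highest weights}
Let $T\subset G$ be the maximal torus and $X$ its character lattice. We denote the roots of $G$ by $a\in X$ and the simple roots by $a_i$. Fix an embedding $X\ot\mathbb Q\subset\RR$ for which all $a_i$ are positive. Then $U$ is $\RR$-graded. Let $\hD$ be the category of finite dimensional graded modules, with shifts $V\sh c=V\ot\be\sh c$. It is a braided tensor category containing $\D^T$, being the equivariantization of $\D$ for the diagonalizable group with character group $\RR$. Hats will denote graded versions of other categories as well. Simple objects have graded lifts, unique up to shift.

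The Grothendieck ring $\Gr(\D^T)$ is free over $\ZZ[X]$, with basis the simple objects of $\D$ lifted to $\D^G$. Specialize it at $t\in\Hom(X,\RR_{>0})$. We get a commutative real algebra with nonnegative structure constants, in which the sum of the basis elements acts by a strictly positive matrix. By the Frobenius--Perron theorem it has a unique character $d_t$ which is positive on the basis. The structure constants are characters of $G$-modules, so uniqueness implies that $d_t(V)$ is $W$-invariant in $t$ for $V\in\D^G$.

Take $t(x)=\exp(\tau x)$ with $\tau\to\infty$. For $V\ne0$ the numbers $d_t(V)$ grow at most exponentially, and $d_t(V)d_t(V^*)\ge1$. So along some sequence of $\tau$ all the limits $\wt V=\lim\tau^{-1}\log d_t(V)$ exist. Extend $\wt$ to $\hD$ by $\wt V\sh c=\wt V+c$. Then $\wt V$ is the maximum of $\wt$ on the composition factors of $V$, and
$$
\wt(V\ot V')=\wt V+\wt V' .
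$$

Let $\hD_{\le0}\supset\hD_{<0}$ be the Serre subcategories defined by $\wt$. Write $\hD_{\le0}$ as the category of finite dimensional modules over an algebra $R$ with local units. Let $\pi\in R$ be an idempotent corresponding to the finitely many simple objects of weight $0$, so that $\pi V=0$ exactly when $V\in\hD_{<0}$. The functor $V\mapsto\pi V$ has the right adjoint $\nabla(F)=\Hom_{\pi R\pi}(\pi R,F)$. We have $\pi\nabla(F)=F$, and $\nabla(F)$ has no nonzero subobjects in $\hD_{<0}$. Put
$$
A=\nabla(\pi\be).
$$
Then $A$ has socle $\be$, so $A\in\D^T$, and $A/\be\in\hD_{<0}$.

For $V\in\hD_{\le0}$ the cokernel of $V\to A\ot V$ lies in $\hD_{<0}$. So restriction is a bijection
$$
\Hom(A\ot V,\nabla F)\to\Hom(V,\nabla F).
$$
This gives a unique unital product on $A$ and a unique unital action of $A$ on each $\nabla F$. By the same uniqueness, $A$ is associative and commutative, $\nabla F$ is a local $A$-module, and every morphism to $\nabla F$ from an $A$-module in $\hD_{\le0}$ is $A$-linear. The algebra $A$ is simple because its socle is $\be$. Put
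$$
\E=\D_A,\qquad \B=\D_A^{\rm loc}.
$$
The function $\wt$ is also additive for $\ot_A$, since the kernel of $M\ot M'\to M\ot_AM'$ is a quotient of $M\ot(A/\be)\ot M'$.

\begin{lemma}\label{pure}
There is a grading of tensor categories $\hB=\bigoplus_{c\in\RR}\hB_c$ such that the nonzero objects of $\hB_c$ have weight $c$.
\end{lemma}

\begin{proof}
We imitate the horospherical contraction of a reductive group \cite{Po}. Let $\D^{\rm op}\cong\D^{\rm rev}$ be the opposite category, realized as right $U$-modules $V^\vee=\Hom_\CC(V,\CC)$. The space $\OO=\int^{V\in\hD}V^\vee\bt V$ of matrix coefficients is a bigraded commutative ind-algebra in $\D^{\rm op}\bt\D$. The products of coefficients of $V$ and $V'$ span the coefficients of $V\ot V'$. Let $\OO_{\le c}$ and $\OO_{<c}$ be spanned by the coefficients of objects of weight $\le c$ and $<c$. Then
$$
S=\OO_{\le0}/\OO_{<0}=(R\pi R)^*
$$
is a bigraded commutative algebra. Shifting by $-b$ identifies its part of second degree $b$ with the part of $\OO_{\le-b}/\OO_{<-b}$ of second degree $0$. The part of $\OO$ of second degree $0$ is $U^*$. Hence $\dim S=\dim U$.

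We claim that the invariants of the first factor in $S$ are $\be\bt A$. The coefficient map $A^\vee\bt A\to S$ kills $(A/\be)^\vee\bt A$. So it gives a map $\be\bt A\to S$, which is injective because it is nonzero on the socle. On the other hand, the invariants are $\bigoplus_{c\le0}\Hom_R(R\pi R,\be\sh c)$. Since $R\pi R$ is a quotient of $R\pi\ot_{\pi R\pi}\pi R$, this space embeds in $\Hom_{\pi R\pi}(\pi R,\pi\be)=A$. This proves the claim. By symmetry, the invariants of the second factor are $A'\bt\be$ for a simple commutative algebra $A'\in\D^{\rm op}$. Let $\B'$ be its category of local modules.

The largest nilpotent ideal of $S$ is bigraded. If it were nonzero, it would contain the images of all coefficients of some $V$ of weight $0$. Its $n$th power would then contain those of $V^{\ot n}$, which are not all zero in $S$. So this ideal vanishes. Since $\Hom(\be,S)=\Hom(\be,A)=\CC$, Theorem \ref{known}(i) shows that $S$ is simple.

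As $S$ is commutative and receives a homomorphism from $A'\bt A$, it is a simple commutative algebra in $\B'\bt\B$. Let $\F=(\B'\bt\B)_S$. Theorem \ref{known}(ii) and the equality $\dim S=\dim U$ give
$$
(\FP\F)^2=\FP\B'\cdot\FP\B .
$$
By the description of the invariants, the free module functors $\Phi':\B'\to\F$ and $\Phi:\B\to\F$ are fully faithful. Comparing dimensions, both are equivalences.

Thus $\Phi'$ takes a graded projective generator of $\B'$ to a bigraded projective generator of $\F$, all of whose endomorphisms have second degree $0$. So the bigraded version of $\F$ is $\bigoplus_c\Phi'(\widehat{\B'})\sh{0,c}$. Pulling back along $\Phi$, we get a grading of $\hB$ with $\hB_c=\hB_0\sh c$. The category $\hB_0$ has finitely many simple objects, so $\wt$ is bounded on its nonzero objects. Being additive, it is zero there.
\end{proof}

Below $P(M)$ denotes the projective cover of $M$, and $\be$ also denotes the unit object $A$ of $\E$.

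\begin{lemma}\label{structure}
(i) The simple objects of $\hE$ are local. They are indexed by the simple objects $V\in\hD$: the module $M_V$ has socle $V$ in $\hD$, and $\wt(M_V/V)<\wt V$.

(ii) Every object of $\hE$ has a unique increasing filtration by $\RR$ whose $c$th quotient lies in $\hB_c$. This gives a tensor functor $\gr:\hE\to\hB$.

(iii) For $M\in\hE$, the space $\bigoplus_{n,c}\Ext^n_{\hE}(\be,M\sh c)$ is finitely generated over a polynomial ring with generators of bidegrees $(n,c)=(2,-a)$, one for each root $a>0$.

(iv) The category $\B$ is semisimple, with $\ell^r$ simple objects.
\end{lemma}

\begin{proof}
(i) Let $V$ be simple of weight $0$, and put $M_V=\nabla(\pi V)$. This local module has socle $V$ in $\hD$, so it is indecomposable and lies in $\hB_0$. Hence $\pi$ kills none of its composition factors in $\hB$. As $\pi M_V$ is simple, $M_V$ is a simple $A$-module. Any simple $A$-module of weight $0$ has a nonzero map to some $M_V$, and so is isomorphic to it.

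(ii) Let $0\to A\to M'\to M\to0$ be an extension in $\hE$ with $\wt M<0$. The isomorphism $\pi M'=\pi\be$ gives an $A$-linear retraction $M'\to A$. So $\Ext^1_{\hE}(M,\be)=0$. For simple $M_1,M_2$ with $\wt M_1<\wt M_2$, Lemma \ref{pure} now gives $\Ext^1(M_1,M_2)=\Ext^1(M_1\ot_AM_2^*,\be)=0$. The same vanishing, in the form $\Ext^1(M,M_V)=0$ for $\wt M<\wt V$, yields a filtration whose $c$th quotient has only composition factors of weight $c$. A module $M$ with all composition factors of weight $0$ embeds in $\nabla(\pi M)$, so these quotients are local. By uniqueness, the filtration is compatible with tensor products.

(iii) By (ii), the minimal projective resolution $P_\bullet$ of $\be$ in $\hE$ has weights $\le0$. So $\Ext^2_{\hE}(\be,\be\sh c)=0$ for $c>0$. Now use Lemma \ref{coh}(i), noting that $H^2(\D)$ acts through $H^2(\E)$.

(iv) The complex $\gr_0P_\bullet$ is a projective resolution of $\be$ in $\hB_0$. Hence for $M\in\hB_0$ we have $\Ext^*_{\hB_0}(\be,M)=\Ext^*_{\hE}(\be,M)$, which is finite dimensional by (iii). So $\hB_0$ is semisimple, and therefore so are $\hB$ and $\B$. The number of simple objects is given by (i).
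\end{proof}

\subsection{Characters}
Let $Y\subset\RR$ be the group of weights of the simple objects of $\E^T$. It contains $X$ with finite index, so $Y\subset X\ot\mathbb Q$. The fusion category $\B$ is faithfully graded by $Y/X$. The category $\E$ is integral, being the image of $\D$ under a surjective tensor functor. For $M\in\E^T$ with composition factors $M_j$, and for $V\in\D^T$, put
$$
\chi(M)=\sum_j\FP_\E(M_j)\,z^{\wt M_j}\in\ZZ[Y],\qquad \ch V=\chi(A\ot V).
$$
These define ring homomorphisms. The value of $\ch V$ at $t$ is $d_t(V)$, by uniqueness of $d_t$. So $\ch V$ is $W$-invariant for $V\in\D^G$, and $Y$ is $W$-stable.

Let $\Pi=\chi(P(\be))$. For simple $M\in\E^T$ we have $P(M)=P(\be)\ot_AM$, because $\B$ is semisimple. Hence $\chi(P(M))=\Pi\chi(M)$. Let $n_a$ be the largest integer with $a/n_a\in Y$.

\begin{lemma}\label{char}
(i) We have $\Pi=\prod_{a>0}\Pi_a$, where $\Pi_a$ is a polynomial in $z^{-a/n_a}$ with constant term $1$ and degree less than $n_a$, and $\Pi_a(1)$ is a positive divisor of $n_a$.

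(ii) If $M\in\E^T$ is regarded as an object of $\D^T$, then $\ch M=\Pi\chi(M)$.
\end{lemma}

\begin{proof}
(i) The minimal resolution of $\be$ gives
$$
1=\Pi\cdot\sum_{n,M}(-1)^n\dim\Ext^n(\be,M)\,\chi(M),
$$
where $M$ runs over the simple objects of $\E^T$. By Lemma \ref{structure}(iii), the sum becomes an element of $\ZZ[Y]$ after multiplication by $\prod_{a>0}(1-z^{-a})$. So $\Pi$ divides this product. The irreducible factors of $1-z^{-a}$ are the cyclotomic polynomials in $z^{-a/n_a}$ of indices dividing $n_a$. The factor of index $1$ does not occur in $\Pi$, since $\Pi(1)>0$. As the top term of $\Pi$ is $1$, the claim follows.

(ii) The maps $M\mapsto\ch M$ and $M\mapsto\ch(A)\chi(M)$ agree on free modules. By Lemma \ref{structure}(i), the class of $A\ot V$ is that of $M_V$ plus terms of lower weight. So free modules span $\Gr(\E^T)$ over the fraction field of $\ZZ[X]$, and the two maps coincide. Since ${\rm St}$ is injective, $M_{\rm St}={\rm St}$. By adjunction, the projective module $A\ot{\rm St}$ is $P(M_{\rm St})$. Thus $\ch(A)\chi(M_{\rm St})=\ch{\rm St}=\Pi\chi(M_{\rm St})$, and $\ch A=\Pi$.
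\end{proof}

Let $V$ be a simple object of $\D$ lifted to $\D^G$, and let $\lambda=\wt V$. Since $V\subset M_V$, the exponents of $\ch V$ are among those of $z^\lambda\Pi$. They include the reflection $s_i\lambda$. The terms of $\Pi$ with exponent proportional to $a_i$ are exactly the terms of $\Pi_{a_i}$. Therefore
\begin{equation}\label{restricted}
z^{-\langle\lambda,a_i^\vee\rangle a_i}\ \text{ occurs in }\Pi_{a_i},\qquad\text{and so}\qquad 0\le\langle\lambda,a_i^\vee\rangle<1 .
\end{equation}

\begin{lemma}\label{pointed}
The category $\B$ is pointed, with group of simple objects $Y/X$, and $Y=\ell^{-1}X$.
\end{lemma}

\begin{proof}
Lift ${\rm St}$ to $\D^G$ and put $\sigma=\wt{\rm St}$. The largest and smallest exponents of $\ch{\rm St}$ are $\sigma$ and $w_0\sigma$, where $w_0\in W$ is the longest element. We claim that $M_{\rm St}$ is the only simple object in the component $\sigma+X$ of $\B$.

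Let $V$ be as above, with $\wt V\in\sigma+X$. By \eqref{restricted}, $\wt V=\sigma$, so $\ch V$ contains both exponents $\sigma$ and $w_0\sigma$. For simple $M\in\E^T$, Lemma \ref{char}(ii) shows that $\ch M$ is a multiple of a translate of $\ch{\rm St}$. So $V$ can be a composition factor of $M$ only if $\wt M=\sigma$. In that case $M=M_V$ and the multiplicity is $1$. By adjunction, $A\ot P(V)=P(M_V)$. The lowest step of the filtration of $P(M_V)$ is semisimple, so it is the simple socle. It has weight $w_0\sigma$, and hence survives in the quotient $A\ot V$. So $A\ot P(V)=A\ot V$. Thus $V$ is projective and $V={\rm St}$, as claimed.

Let $d=\FP_\B M_{\rm St}=\ell^N/\dim A$. All components of a faithfully graded fusion category have the same dimension, so
$$
|Y/X|\,d^2=\FP\B=\ell^{r+2N}/(\dim A)^2=\ell^rd^2 .
$$
Hence $|Y/X|=\ell^r$ is the number of simple objects. So the trivial component is $\Vect$, and $\B$ is pointed.

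For a prime $p\mid\ell$ the $W$-module $X/pX$ is irreducible. Indeed, a nonzero submodule contains some $a_i$, hence all of them, and they span. So the only $W$-stable lattice containing $X$ with index $\ell^r$ is $\ell^{-1}X$.
\end{proof}

Put $\alpha_i=a_i/\ell$; this identifies $Y/X$ with $\Lambda$. Let $M_\lambda$ be the simple object of $\E^T$ of weight $\lambda\in Y$.

\begin{lemma}\label{data}
(i) We have $\Ext^1_{\E^T}(\be,M_{-\alpha_i})\ne0$ for all $i$.

(ii) We have $\B\cong\Vect_\Lambda$ with braiding $\zeta^{(\lambda,\mu)}$, for some $\zeta$ of order $\ell$.
\end{lemma}

\begin{proof}
(i) Each $n_a$ is $\ell$ or $2\ell$, and $\prod_a\Pi_a(1)=\dim A=\ell^N$ is odd. So $\Pi_a(1)=\ell$ for all $a$. Every class in $Y/X$ contains some $\lambda$ as in \eqref{restricted}. Hence $z^{-k\alpha_i}$ occurs in $\Pi_{a_i}$ for $0\le k<\ell$. The coefficients of $\Pi_{a_i}$ are nonnegative integers, so there are no other terms. Thus $-\alpha_i$ is an exponent of $\Pi$, and is not a sum of two or more nonzero exponents. So $M_{-\alpha_i}$ lies in the second radical layer of $P(\be)$.

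(ii) Let $\theta$ be the quadratic form of $\B$. We show that it is $W$-invariant. Take $V$ and $\lambda$ as in \eqref{restricted}, and $\mu\in W\lambda$. Then $\mu$ occurs once in $\ch V$, and $2\mu$ occurs once in $\ch(V\ot V)$. The braiding $c_{V,V}$ induces the half-braiding of $A\ot V$ with itself. This half-braiding is natural in its second argument. When that argument is local, it is also natural in the first argument as an $A$-module, because the two factors of $\Z(\E)$ centralize each other. So $c_{V,V}$ acts on the subquotient $M_\mu\ot_AM_\mu$ by $\theta(\mu)$. The generalized $\theta(\lambda)$-eigenspace of $c_{V,V}$ lies in $\D^G$. Its character contains $2\lambda$, hence also $2\mu$. So $\theta(\mu)=\theta(\lambda)$.

Since $\ell$ is odd, $\theta(\lambda)=\beta(\lambda,\lambda)$ for a unique symmetric bicharacter $\beta$, which is $W$-invariant. Invariance under $s_i$ gives $\beta(\alpha_i,\alpha_j)^2=\beta(\alpha_i,\alpha_i)^{\langle\alpha_j,\alpha_i^\vee\rangle}$. As the Dynkin diagram is connected, $\beta(\lambda,\mu)=\zeta^{(\lambda,\mu)}$ with $\zeta^\ell=1$. Nondegeneracy of $\B$ forces $\zeta$ to have order $\ell$. Finally, a pointed braided fusion category is determined by its quadratic form.
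\end{proof}

\subsection{End of the proof}
The composition of $\gr$ with the forgetful functors $\B^T\to\B\to\Vect$ is a fiber functor on $\E^T$. So $\E^T$ is the category of comodules over a pointed Hopf algebra $\widetilde H$ with group of grouplikes $Y$. Give degree $\lambda-\mu$ to the matrix coefficients from $\gr_\mu$ to $\gr_\lambda$. This is a grading of the Hopf algebra $\widetilde H$, whose part of degree $0$ is $\CC[Y]$. The half-braiding of $M_\nu$ is a comodule map acting on $\gr_\lambda$ by $\zeta^{\pm(\nu,\lambda)}$. Hence conjugation by $\nu\in Y$ acts in degree $\gamma$ by $\zeta^{\pm(\nu,\gamma)}$, with a fixed sign. In particular $X$ is central. By de-equivariantization \cite{AG,AGP}, $\E$ is the category of comodules over $H=\widetilde H/(x-1:x\in X)$, and $\dim H=\FP\E=\ell^{r+N}$.

Lemma \ref{data}(i) gives nonzero homogeneous elements $x_i\in H$ and grouplikes $g_i$ generating $\Lambda$, with
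$$
\Delta(x_i)=x_i\ot1+g_i\ot x_i,\qquad g_ix_jg_i^{-1}=\zeta^{\pm(\alpha_i,\alpha_j)}x_j ,
$$
again with a fixed sign. The $x_i$ generate a graded braided Hopf algebra, which maps onto the corresponding Nichols algebra. This Nichols algebra is the positive part of the small quantum group, of dimension $\ell^N$ (see \cite{AS}). Comparing dimensions and using self-duality, we get $\E\cong\Rep\uu_{q'}(\b)$ with $q'=\zeta^{\pm1}$. By Theorem \ref{known}(ii) and \eqref{borel},
$$
\D\bt\B^{\rm rev}\cong\Rep\uu_{q'}(\g)\bt\Vect_\Lambda .
$$
On each side the second factor is spanned by all the invertible objects, and the first factor is its centralizer. So $\D\cong\Rep\uu_{q'}(\g)$ as braided categories, which proves Theorem \ref{rigid}.

\section{Proof of Theorem \ref{roots}}

Now let $U=\uu$ with its standard structure, and write $\C=\D_S$ for a Lagrangian algebra $S\in\X_d$. Grade $\uu$ by $\deg e_i=-1$ and $\deg f_i=1$. In this section $\hD$ is the category of $\RR$-graded modules for this grading. Let $B\subset G_\uu$ be the Borel subgroup with Lie algebra $\bigoplus_{c\ge0}\Ext^2_{\hD}(\be,\be\sh c)$. By Lemma \ref{fixed}, the closure of the orbit of $S$ contains a $B$-fixed Lagrangian algebra $S_0$. Put $\C_0=\D_{S_0}$. A finite cover of the grading torus lifts to the group $\Gamma$ of Lemma \ref{lie}(ii), so $S_0$ is a graded algebra. By that lemma, $\Lie B$ maps to zero in $H^2(\C_0)$.

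\subsection{The algebra $S_0$}
Let $v(M)$ be the lowest degree of a graded $S_0$-module $M$. By Lemma \ref{coh}(i), $\bigoplus_c\Ext^*_{\hD}(\be,M\sh c)$ is finitely generated over classes with $c<0$. There are finitely many simple $S_0$-modules up to shift. So among the graded $S_0$-modules with $\Ext^*_{\hD}(\be,M)\ne0$ there is one for which $v(M)$ is maximal. Fix it, and put $m=v(M)$.

Tensoring ${\rm St}$ with a suitable simple module, we get a graded projective module $P$ with lowest degree $0$, whose part of degree $0$ is the trivial character of the $K_i$. The baby Verma module $\uu\ot_{\uu_q(\b)}\CC$ maps to both $P$ and $\be$, with kernels and cokernels in positive degrees. By maximality of $m$,
$$
\Ext^*_{\hD}(\be,M)\cong\Ext^*_{\hD}(\be,M\ot P),
$$
and the right side is concentrated in cohomological degree $0$. So $\Hom_{\hD}(\be,M)\ne0$. Hence $S_0\subset M$, and $m\le v(S_0)$. It follows that
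\begin{equation}\label{vanish}
\Ext^*_{\hD}(V,S_0)=\Ext^*_{\hD}(\be,S_0\ot V^*)=0\quad\text{if $V$ has only negative degrees.}
\end{equation}

Let $A=\Hom_{\uu_q(\b)}(\uu,\CC)$. By \eqref{borel}, it is a commutative algebra with $\D_A=\Rep\uu_q(\b)$, and $\D_A^{\rm loc}$ is spanned by the characters. Both $A/\be$ and $(A\ot A)/\be$ have only negative degrees. So by \eqref{vanish} the unit of $S_0$ extends to a map $A\to S_0$, which is multiplicative. Thus $S_0$ is a Lagrangian algebra in the pointed category $\D_A^{\rm loc}$, that is, the group algebra of a Lagrangian subgroup $L\subset\Lambda$. This proves the first statement of the theorem, and shows that $\C_0=\Rep A_{q,L}$.

\subsection{The orbit of $S_0$}
Let $\ell>7$. It remains to show that the orbit of $S_0$ is open, since it then contains $S$. We have
$$
H^2(\C_0)=\bigoplus_{\lambda\in L}\Ext^2_{\uu_q(\b)}(\CC,\lambda).
$$
By Lemma \ref{coh}(ii), the map $H^2(\D)\to H^2(\C_0)$ is injective on the part with $c=-\ell$, which is the sum of the negative simple root spaces. So by Lemma \ref{lie}(ii) the stabilizer of $S_0$, a parabolic subgroup, equals $B$. Thus the dimension of the orbit exceeds that of the $GL_d$-orbit by $N$. It suffices to show that the space of first order deformations of $S_0$, up to isomorphism, has dimension at most $N$.

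Such a deformation is a square zero extension of the algebra $S_0$ by the bimodule $S_0$. Let $\Omega$ be the kernel of the product $S_0\ot S_0\to S_0$. As for ordinary algebras \cite{CQ}, pullback along the universal derivation $S_0\to\Omega$ identifies square zero extensions with $\Ext^1(\Omega,S_0)$, taken in $S_0$-bimodules. Since $H^1(\C_0)=0$, this group is the kernel of
$$
\Ext^2(S_0,S_0)\to\Ext^2(S_0\ot S_0,S_0)=H^2(\C_0).
$$
The category of bimodules is the dual of $\Z(\C_0)$ with respect to $\C_0$, that is, $\C_0\bt\C_0^{\rm op}$. So this map is the sum $H^2(\C_0)\oplus H^2(\C_0)\to H^2(\C_0)$, and its kernel has dimension $\dim H^2(\C_0)$.

The subalgebra generated by the $e_i$ is defined by the $N$ relations $e_\alpha^\ell=0$ and the quantum Serre relations \cite[Theorem 5.1]{AS}. Only relations whose degree lies in $L$ modulo $\ell$ contribute to $H^2(\C_0)$. The Serre relation for $i\neq j$ has degree $\gamma=\alpha_i+s_i\alpha_j$, and
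$$
\tfrac12(\gamma,\gamma)=\tfrac12(\alpha_i,\alpha_i)+\tfrac12(\alpha_j,\alpha_j)-(\alpha_i,\alpha_j)
$$
is a positive integer not exceeding $7$. So $\gamma$ is not isotropic modulo $\ell$, and does not lie in $L$. Hence $\dim H^2(\C_0)\le N$, and Theorem \ref{roots} follows.

\end{document}
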